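\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\reg}{\mathrm{reg}}

\title{Poisson-Nijenhuis structures on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every closed symplectic manifold with rational symplectic class carries a compatible Nijenhuis operator whose traces form a completely integrable system. For an arbitrary compatible Nijenhuis operator on a closed symplectic manifold, we express the joint distribution of the eigenvalues through cup products of classes of degree two. It follows that the traces are complete if and only if there is no constant eigenvalue; a similar result holds near compact level sets in open manifolds. When $b_2=1$ the eigenvalues are independent and identically distributed. This gives the complete integrability of the Bruhat pencil on all irreducible compact hermitian symmetric spaces, including the two exceptional ones.
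\end{abstract}

\tableofcontents

\section{Introduction}

A Poisson-Nijenhuis structure consists of a Poisson structure $\pi$ and a compatible Nijenhuis operator $r$. Magri and Morosi \cite{MM} devised it as a source of integrable systems: the functions $I_k=\frac{1}{2k}\tr r^k$ Poisson commute, so that when $\pi$ is symplectic and $\dim M=2n$, the first $n$ of them are candidates for a complete set of integrals. The notion now belongs to a wider theory, comprising Dirac-Nijenhuis structures \cite{BDN1}, Lie-Nijenhuis bialgebroids \cite{Dru} and Courant-Nijenhuis algebroids \cite{BDN2}. A splitting of a Courant-Nijenhuis algebroid by Dirac-Nijenhuis structures always induces a Poisson-Nijenhuis structure on the base.

The compatibility conditions of this theory are overdetermined and nonlinear, and their solutions cannot be patched together. Holomorphic structures supply many global solutions, but for these the functions $I_k$ are constant. Two basic questions arise already in the symplectic case.
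\begin{itemize}
\item[(a)] Which closed symplectic manifolds carry an operator $r$ for which the $I_k$ form a completely integrable system?
\item[(b)] Given $r$, when is this system complete?
\end{itemize}
The examples for (a) known to us are very special, such as surfaces, tori, their products and hermitian symmetric spaces. As for (b), completeness is usually either assumed or checked by diagonalizing $r$. No local argument can give it, since Turiel's normal forms \cite{Tur} include Jordan blocks with non-constant eigenvalue.

Our answer to (a) is that \emph{every closed symplectic manifold with rational symplectic class carries such an operator} (Theorem~\ref{thm:exist}). This covers all smooth projective varieties, and every closed symplectic manifold after an arbitrarily small perturbation of its form. The operators we construct are $C^\infty$. We do not settle the existence problem for irrational classes, nor in the real-analytic category.

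Our answer to (b) is that \emph{on a closed symplectic manifold the system is complete if and only if no number is an eigenvalue of $r$ on a nonempty open set} (Theorem~\ref{thm:complete}). In particular, Jordan blocks with non-constant eigenvalue never occur on an open subset of such a manifold. The reason is a formula of Duistermaat-Heckman type, which computes the joint distribution of the eigenvalues in the cohomology ring (Theorem~\ref{thm:DH}). When $b_2(M)=1$, it says that the eigenvalues are independent and identically distributed random variables (Theorem~\ref{thm:b2}). As an application we obtain the complete integrability of the Bruhat pencil on the hermitian symmetric spaces of $E_6$ and $E_7$, the two cases not covered by \cite{BQT,BQTV}.

We proceed as follows. In \S\ref{sec:SN} we collect the properties of symplectic-Nijenhuis structures that we need. The distribution of eigenvalues on closed manifolds is studied in \S\ref{sec:DH}. In \S\ref{sec:levels} we show, by a different method, that compactness of a generic level set already forces completeness near it (Theorem~\ref{thm:levels}). The existence theorem is proved in \S\ref{sec:exist}, and \S\ref{sec:manin} draws the consequences for Manin triples.

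\begin{rmk}
Bi-Hamiltonian systems near their Liouville tori were studied in \cite{BMT,Fer}. The earlier global result closest to \S\ref{sec:DH} is the constancy of non-real eigenvalues on closed manifolds, due to Bolsinov, Konyaev and Matveev \cite{BKM}, which we use. Our construction in \S\ref{sec:exist} rests on Donaldson's hypersurfaces \cite{Don} and on Biran's idea of filling a manifold by a disc bundle over such a hypersurface \cite{Bir}. Opshtein \cite{Ops} used these bundles to produce full packings by ellipsoids, and our local model is the Gelfand-Tsetlin structure on projective space, as in \cite{BQT}. Harada and Kaveh \cite{HK} obtain integrable systems on projective varieties from toric degenerations; these are smooth on a dense open set and involve no second Poisson structure. The new ingredient here is a family of closed 2-forms that is smooth on the whole manifold. \hfill$\diamond$
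\end{rmk}

\section{Symplectic-Nijenhuis structures}\label{sec:SN}

The facts in this section are standard \cite{MM,KSM,Tur}. We include short proofs in order to fix conventions.

\subsection{The hierarchy of closed forms}

The Nijenhuis torsion of $r:TM\to TM$ is
$$
\N_r(X,Y)=[rX,rY]-r\big([rX,Y]+[X,rY]-r[X,Y]\big).
$$
We call $r$ \emph{symmetric} for a 2-form $\sigma$ if $\sigma(rX,Y)=\sigma(X,rY)$. Then $\sigma_r:=\sigma(r\,\cdot,\cdot)$ is a 2-form for which $r$ is again symmetric. Expanding exterior derivatives in terms of Lie brackets gives
\begin{equation}\label{eq:torsion}
\begin{aligned}
d\sigma_{r^2}(X,Y,Z)&-d\sigma_r(rX,Y,Z)-d\sigma_r(X,rY,Z)\\
&+d\sigma(rX,rY,Z)=-\sigma(\N_r(X,Y),Z).
\end{aligned}
\end{equation}

\begin{defn}
A \emph{symplectic-Nijenhuis structure} is a pair $(\omega,r)$, where $\omega$ is a symplectic form, $r$ is symmetric for $\omega$, $d\omega_r=0$ and $\N_r=0$.
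\end{defn}

Equivalently, $(\pi,r)$ is a Poisson-Nijenhuis structure for $\pi=\omega^{-1}$, or again $\pi$ and $r\pi$ are compatible Poisson structures \cite{MM,KSM}.

If $f$ is holomorphic on an open (possibly disconnected) subset of $\C$ containing the spectrum of $r$ over some open subset of $M$, the Cauchy formula defines $f(r)$ there. We write $\omega_f$ for the complex 2-form $\omega(f(r)\,\cdot,\cdot)$.

\begin{lem}\label{lem:closed}
Let $\omega$ be symplectic, $r$ symmetric and $\omega_r$ closed. Then $\N_r=0$ if and only if $\omega_{r^2}$ is closed. In this case all the forms $\omega_f$ are closed.
\end{lem}

\begin{proof}
The first claim is \eqref{eq:torsion} for $\sigma=\omega$. Taking $\sigma=\omega_{r^k}$ shows inductively that all $\omega_{r^k}$ are closed. Hence $\omega((z-r)^{-1}\cdot,\cdot)$ is closed near a given point when $|z|$ is large. Its differential at that point is rational in $z$, so it vanishes for all $z$ outside the spectrum. Now apply the Cauchy formula.
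\end{proof}

\subsection{Eigenvalues}

Let $(\omega,r)$ be symplectic-Nijenhuis and $\dim M=2n$. The generalized eigenspaces of $r$ in $T_xM\otimes\C$ are mutually $\omega$-orthogonal, hence symplectic. The \emph{multiplicity} of an eigenvalue will mean \emph{half} the dimension of its generalized eigenspace, and \emph{simple} will mean of multiplicity one. There are thus $n$ eigenvalues $\lambda_1,\dots,\lambda_n$, counted with multiplicity.

\begin{lem}\label{lem:pf}
At every point,
\begin{equation}\label{eq:pf}
\omega_{f_1}\wedge\dots\wedge\omega_{f_n}=\frac1{n!}\sum_{s\in S_n}f_1(\lambda_{s(1)})\cdots f_n(\lambda_{s(n)})\;\omega^n .
\end{equation}
\end{lem}

\begin{proof}
At a fixed point we may replace each $f_i$ by a polynomial. The square of $\omega_f^n/\omega^n$ is $\det f(r)=\prod_i f(\lambda_i)^2$. Both $\omega_f^n/\omega^n$ and $\prod_i f(\lambda_i)$ are polynomial in the coefficients of $f$ and equal $1$ for $f=1$, so they coincide. Polarization gives \eqref{eq:pf}.
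\end{proof}

The functions $I_k=\frac1{2k}\tr r^k=\frac1k\sum_i\lambda_i^k$ satisfy $r^*dI_k=dI_{k+1}$ and Poisson commute \cite{MM}. The map $I=(I_1,\dots,I_n)$ determines the spectrum.

\begin{defn}
The structure is \emph{completely integrable} if $dI_1,\dots,dI_n$ are independent on a dense open set. A number $c\in\C$ is a \emph{constant eigenvalue} if it is an eigenvalue at all points of some nonempty open set.
\end{defn}

The number of distinct eigenvalues is bounded and lower semicontinuous, so it is locally constant on a dense open set $M_\reg$. There the eigenvalues are locally smooth functions with constant multiplicities.

\begin{lem}\label{lem:eigen}
On $M_\reg$ each eigenvalue satisfies $r^*d\lambda=\lambda\,d\lambda$. The forms $dI_1,\dots,dI_n$ are independent at a point of $M_\reg$ if and only if all eigenvalues are simple and have nonzero differential there.
\end{lem}

\begin{proof}
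Summing over distinct eigenvalues, with multiplicities $m_a$, we have $dI_k=\sum_a m_a\lambda_a^{k-1}d\lambda_a$. Hence $\sum_a m_a\lambda_a^{k-1}(r^*-\lambda_a)d\lambda_a=0$ for all $k\ge1$. Both claims follow from the Vandermonde determinant and the independence of eigenvectors with distinct eigenvalues.
\end{proof}

\begin{ex}[A Jordan block]\label{ex:jordan}
On $\R^4$ let $\omega=dp\wedge dx+dq\wedge dy$, and define $r$ by
$$
\omega_r=y\,\omega+\sigma,\qquad \sigma=(dp-p\,dx)\wedge dy .
$$
Then $(r-y)^2=0$, and both $\omega_r$ and $\omega_{r^2}=y^2\omega+2y\,\sigma$ are closed. This structure has no constant eigenvalue, yet it is not completely integrable: its only eigenvalue is $y$. \hfill$\diamond$
\end{ex}

\section{The distribution of eigenvalues}\label{sec:DH}

Throughout this section, $(\omega,r)$ is a symplectic-Nijenhuis structure on a closed connected manifold $M$ of dimension $2n$.

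\subsection{A Duistermaat-Heckman formula}

We use the following result from \cite[\S6]{BKM}: \emph{if a Nijenhuis operator on a closed connected manifold has a non-real eigenvalue at some point, then the same number is an eigenvalue at every point, with the same multiplicity}. So the number $m$ of real eigenvalues is constant. We label them $\lambda_1,\dots,\lambda_m$ and suppose that $m\geq1$, since otherwise all eigenvalues are constant.

Choose a point of $M$ according to the normalized Liouville measure and list its real eigenvalues in random order. This defines a compactly supported probability measure $\varrho$ on $\R^m$:
$$
\int\phi\,d\varrho=\frac1{m!\int_M\omega^n}\sum_{s\in S_m}\int_M\phi(\lambda_{s(1)},\dots,\lambda_{s(m)})\,\omega^n .
$$
Let $\mu$ be its marginal on $\R$. Let $e$ be the function equal to $1$ near the real axis and to $0$ near the non-real eigenvalues. By Lemma~\ref{lem:closed} we have a linear map
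$$
\kappa:\R[t]\to H^2(M;\R),\qquad \kappa(f)=[\omega_{ef}].
$$
The next result is analogous to the theorem of Duistermaat and Heckman \cite{DH}, but involves no group action. We identify $H^{2n}(M;\R)$ with $\R$.

\begin{thm}\label{thm:DH}
\begin{itemize}
\item[(a)] For $f_1,\dots,f_m\in\R[t]$,
$$
\int f_1(t_1)\cdots f_m(t_m)\,d\varrho=\binom nm\frac{\kappa(f_1)\cdots\kappa(f_m)\,[\omega_{1-e}]^{n-m}}{[\omega]^n}.
$$
\item[(b)] There are $b\le b_2(M)$ signed measures $\mu_1,\dots,\mu_b$ on $\R$, each with bounded density relative to $\mu$, and real numbers $c_{a_1\dots a_m}$ such that
\begin{equation}\label{eq:rank}
\varrho=\sum c_{a_1\dots a_m}\;\mu_{a_1}\otimes\dots\otimes\mu_{a_m}.
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
For (a), apply \eqref{eq:pf} to $ef_1,\dots,ef_m$ and $n-m$ copies of $1-e$, and integrate.

For (b), let $\mathcal V$ be the space of functionals on $\R[t]$ of the form
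$$
f\mapsto\int f(t_1)\,g(t_2,\dots,t_m)\,d\varrho ,
$$
with $g$ a polynomial. By (a) they vanish on $\ker\kappa$, so $b:=\dim\mathcal V\le b_2(M)$. Each of them is a signed measure bounded by a multiple of $\mu$, because $g$ is bounded on $\supp\varrho$. Choose a basis $\mu_1,\dots,\mu_b$ of $\mathcal V$ and polynomials $p_1,\dots,p_b$ dual to it. For any $f$, the polynomial $f-\sum_a\mu_a(f)p_a$ is annihilated by $\mathcal V$. As $\varrho$ is symmetric, we may therefore replace each $f_i$ in turn by $\sum_a\mu_a(f_i)p_a$ in the integral in (a). This proves \eqref{eq:rank} on polynomials, with $c_{a_1\dots a_m}=\int p_{a_1}(t_1)\cdots p_{a_m}(t_m)\,d\varrho$. Compactly supported measures that agree on polynomials are equal.
\end{proof}

\subsection{Complete integrability}

Formula \eqref{eq:rank} prevents $\varrho$ from charging the diagonals, except at atoms of $\mu$.

\begin{thm}\label{thm:complete}
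On a dense open subset of $M$, every eigenvalue is either locally constant or simple with nonzero differential. In particular, $(\omega,r)$ is completely integrable if and only if it has no constant eigenvalue.
\end{thm}

\begin{proof}
Let $\mathcal A\subset\R$ be the countable set of atoms of $\mu$. By Theorem~\ref{thm:DH}(b), $\varrho\le C\mu^{\otimes m}$ for some constant $C$. By Fubini's theorem, the sets $\{t_i=t_j\notin\mathcal A\}$ with $i\neq j$ are null for $\mu^{\otimes m}$, hence for $\varrho$. So at almost every point of $M$, all real eigenvalues outside $\mathcal A$ are simple.

Consider the points of $M_\reg$ near which each eigenvalue is either constant or has nowhere vanishing differential. They form a dense open set. An eigenvalue $\lambda$ of the second kind is real, and $\lambda^{-1}(\mathcal A)$ is a countable union of hypersurfaces. Hence $\lambda$ is simple almost everywhere, and therefore simple, as its multiplicity is locally constant. The last assertion follows from Lemma~\ref{lem:eigen}.
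\end{proof}

The same formula describes the image of $I$. Regard $(c_{a_1\dots a_m})$ as a multilinear form $c$ on $\R^b$. For $t\in\R$, consider the space of vectors $(\mu_1(f),\dots,\mu_b(f))$ with $f$ continuous and supported in $(t-\varepsilon,t+\varepsilon)$. For small $\varepsilon$ it is a subspace $V_t\subseteq\R^b$ independent of $\varepsilon$.

\begin{prop}
The real eigenvalues equal $t_1,\dots,t_m$ at some point of $M$ if and only if $c$ is not identically zero on $V_{t_1}\times\dots\times V_{t_m}$. If the structure is real-analytic and completely integrable, the set of such tuples is a finite union of products of intervals.
\end{prop}

\begin{proof}
The set $K$ of these tuples is $\supp\varrho$, because $M$ is compact and the Liouville measure has full support. So the first claim follows from \eqref{eq:rank}.

We have $V_s\subseteq V_t$ for $s$ near $t$, so $V_t$ is locally constant off a closed nowhere dense set $S\subset\R$. Thus every boundary point of $K$ has a coordinate in $S$. Under the additional hypotheses, $m=n$ and $K$ is compact, subanalytic and the closure of its interior. Its boundary is a finite union of connected analytic submanifolds \cite{BM}. On each of them some coordinate is constant, since the preimage of $S$ under a non-constant analytic function is nowhere dense. So $\partial K$ lies in finitely many hyperplanes $t_i=\mathrm{const}$, and $K$ is a union of closed boxes cut out by them.
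\end{proof}

\subsection{Manifolds with $b_2=1$}

In this case the eigenvalues have no correlation at all.

\begin{thm}\label{thm:b2}
Suppose that $b_2(M)=1$. Then:
\begin{itemize}
\item[(a)] all eigenvalues are real, $[\omega_f]=\mu(f)[\omega]$ for polynomial $f$, and $\varrho=\mu^{\otimes n}$;
\item[(b)] $\supp\mu$ is an interval, and any $n$ of its points, with repetitions allowed, form the spectrum of $r$ at some point;
\item[(c)] if the structure is real-analytic, then either it is completely integrable or $r-c$ is nilpotent for a constant $c$.
\end{itemize}
\end{thm}

\begin{proof}
For complex polynomials define $\nu(f)$ by $[\omega_f]=\nu(f)[\omega]$. Then $\nu(1)=1$, and by \eqref{eq:pf} the number $\nu(f)^n$ is the average of $\prod_if(\lambda_i)$ over $M$. If $c$ is an eigenvalue at every point, $\nu$ must vanish whenever $f(c)=0$, so $\nu(f)=f(c)$ for all $f$. There is thus at most one such $c$. Non-real eigenvalues are constant and come in pairs, so there are none. Now Theorem~\ref{thm:DH}(a) reads $\int\prod_i f_i(t_i)\,d\varrho=\prod_i\nu(f_i)$, which gives $\nu=\mu$ and proves (a).

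The set of spectra is $\supp\varrho=(\supp\mu)^n$. In particular $\supp\mu$ is the range of the smallest eigenvalue, a continuous function on $M$. This proves (b).

In the analytic case, a constant eigenvalue $c$ is an eigenvalue everywhere. Then $\mu=\delta_c$, so all eigenvalues equal $c$. If there is no constant eigenvalue, Theorem~\ref{thm:complete} applies.
\end{proof}

An irreducible compact hermitian symmetric space has an invariant K\"ahler form $\omega$ and the Bruhat Poisson structure $\pi_B$, whose leaves are the Schubert cells \cite{LW}. Khoroshkin, Radul and Rubtsov \cite{KRR} showed that $\pi_B$ is compatible with $\omega^{-1}$. So $\pi_B=r\,\omega^{-1}$ for a real-analytic symplectic-Nijenhuis structure $(\omega,r)$.

\begin{cor}\label{cor:herm}
On every irreducible compact hermitian symmetric space this structure is completely integrable. Its eigenvalues are independent and uniformly distributed on an interval.
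\end{cor}

\begin{proof}
Here $b_2=1$. The operator $r$ vanishes at the zero-dimensional cell and is invertible on the open cell, so the second alternative in Theorem~\ref{thm:b2}(c) is excluded.

Let $S$ be the closure of the two-dimensional cell. It is a round sphere to which $\pi_B$ is tangent, so $r$ acts on $TS$ as multiplication by a function $\lambda_S$. The restriction of $\pi_B$ is the Bruhat structure of the sphere, which is the rotation invariant bivector field times an affine function of the height \cite{LW}. Thus $\lambda_S$ is an affine function of the height, and it is uniformly distributed on $S$ by Archimedes' theorem. Finally, Theorem~\ref{thm:b2}(a) gives $\mu(f)=\int_Sf(\lambda_S)\,\omega\big/\int_S\omega$.
\end{proof}

For the classical series, complete integrability was proved in \cite{BQT} by computing the eigenvalues. For the spaces of $E_6$ and $E_7$, where $n=16$ and $n=27$, the method of \cite{BQTV} yields only part of the spectrum.

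\section{Compact level sets}\label{sec:levels}

We now allow $M$ to be noncompact, in which case non-real eigenvalues may vary. The compactness hypothesis of the Liouville-Arnold theorem is still enough to exclude the behaviour of Example~\ref{ex:jordan}.

\begin{thm}\label{thm:levels}
Let $(\omega,r)$ be a symplectic-Nijenhuis structure on $M$, and let $Y\subset M_\reg$ be a compact connected component of a level set of $I$. Then every multiple eigenvalue is constant near $Y$. In particular, if there is no constant eigenvalue, the structure is completely integrable near $Y$.
\end{thm}

The proof uses the twisted de Rham differential familiar from the theory of Gauss-Manin systems. All forms in this section are complex.

\begin{lem}\label{lem:exact}
Let $\lambda$ be a smooth eigenvalue of constant multiplicity $m\ge2$ on an open set $U$, with $d\lambda$ nowhere zero. Let $P$ be the projection onto its generalized eigenspace, and put $\sigma=\omega(P\,\cdot,\cdot)$. Then $\sigma^m=d\lambda\wedge d\eta$ for some form $\eta$ on $U$.
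\end{lem}

\begin{proof}
We consider forms on $U$ that depend polynomially on a variable $u$, with the differential $d_u=d+u\,d\lambda\wedge$.

\smallskip
\noindent\emph{Claim. If $d_uA$ is independent of $u$, then $A=d\lambda\wedge B+d_uG$, with $B$ independent of $u$.}
\smallskip

Choose a complex vector field $Z$ with $d\lambda(Z)=1$, and let $u^NA_N$ be the leading term of $A$. The coefficient of $u^{N+1}$ in $d_uA$ vanishes, so $d\lambda\wedge A_N=0$ and $A_N=d\lambda\wedge i_ZA_N$. If $N=0$ we are done. Otherwise, subtracting $d_u(u^{N-1}i_ZA_N)$ lowers $N$ without changing $d_uA$. The claim follows by induction.

Since $(r-\lambda)P$ is nilpotent, the form $\sigma(u)=\omega(e^{u(r-\lambda)}P\,\cdot,\cdot)$ is polynomial in $u$. Locally $e^{u\lambda}\sigma(u)=\omega_f$, where $f(t)=e^{ut}$ near $\lambda$ and $f=0$ near the other eigenvalues. Hence $d_u\sigma(u)=0$ by Lemma~\ref{lem:closed}. The claim gives
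$$
\sigma(u)=d\lambda\wedge\beta+d_u\gamma(u),\qquad\text{and so}\qquad \sigma=d\lambda\wedge\beta+d\gamma(0).
$$
Both $\sigma$ and $d\lambda\wedge\beta$ are closed. The linear-algebra identity \eqref{eq:pf}, applied to the image of $P$, shows that $\sigma^m=\sigma(u)\wedge\sigma^{m-1}$. As $m\geq2$, we obtain
\begin{align*}
\sigma^m&=d\lambda\wedge\beta\wedge d\gamma(0)\wedge\sigma^{m-2}+d_u\gamma(u)\wedge\sigma^{m-1}\\
&=d_u\big(d\lambda\wedge\beta\wedge\gamma(0)\wedge\sigma^{m-2}+\gamma(u)\wedge\sigma^{m-1}\big).
\end{align*}
Applying the claim to the form in parentheses gives $\sigma^m=d_u(d\lambda\wedge B)=-d\lambda\wedge dB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
The spectrum is constant along $Y$. Near $Y$, let $\lambda_1,\dots,\lambda_l$ be the distinct eigenvalues, with multiplicities $m_a$, projections $P_a$ and closed forms $\sigma_a=\omega(P_a\cdot,\cdot)$. By Lemma~\ref{lem:eigen}, $d\lambda_a$ factors through $P_a$, which has rank $2m_a$. Therefore
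\begin{equation}\label{eq:kill}
d\lambda_a\wedge\sigma_a^{m_a}=0,\qquad\qquad \omega^n=\frac{n!}{m_1!\cdots m_l!}\;\sigma_1^{m_1}\wedge\dots\wedge\sigma_l^{m_l}.
\end{equation}

Let $\Lambda$ be the map to $\R^p\times\C^q$ whose components are the real $\lambda_a$ and one member of each conjugate pair. Being a compact component of a fibre of $\Lambda$, the set $Y$ has a relatively compact open neighbourhood $W_0$ whose boundary misses this fibre. Take an open ball $B$ about $\Lambda(Y)$ that is disjoint from $\Lambda(\partial W_0)$, and put $W=W_0\cap\Lambda^{-1}(B)$. Then $\Lambda:W\to B$ is proper.

Suppose that $m_1\geq2$ and $d\lambda_1\neq0$ at some $x\in W$. If $\lambda_1$ is real, it is a submersion to $\R$ at $x$. Otherwise it is a submersion to $\C$ at $x$, since $d\lambda_1$ and $d\overline\lambda_1$ lie in different eigenspaces of $r^*$. Let $K\subset W$ be the zero set of $d\lambda_1$. By Sard's theorem there is $x'\in W$ with $\lambda_1(x')\notin\lambda_1(K)$. As $\Lambda(K)$ is closed in $B$, we can choose a smooth function $\chi\geq0$ with compact support in $B\setminus\Lambda(K)$ and $\chi(\Lambda(x'))>0$.

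The form
$$
\Theta=(\chi\circ\Lambda)\,d\lambda_1\wedge\sigma_2^{m_2}\wedge\dots\wedge\sigma_l^{m_l}
$$
has compact support in $W\setminus K$. It is closed by \eqref{eq:kill}, because $d(\chi\circ\Lambda)$ is a combination of the $d\lambda_a$. By Lemma~\ref{lem:exact} on $W\setminus K$, the form $(\chi\circ\Lambda)\,\omega^n$ is a constant multiple of $\Theta\wedge d\eta=-d(\Theta\wedge\eta)$. Its integral thus vanishes, which is absurd.

Hence multiple eigenvalues are locally constant on $W$. The last assertion follows from Lemma~\ref{lem:eigen}.
\end{proof}

\begin{cor}
A real-analytic symplectic-Nijenhuis structure on a connected manifold, with $I$ proper and no constant eigenvalue, is completely integrable.
\end{cor}

\begin{proof}
The level set through a point with the maximal number of distinct eigenvalues is compact and lies in $M_\reg$. By Theorem~\ref{thm:levels}, the analytic form $dI_1\wedge\dots\wedge dI_n$ is not identically zero.
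\end{proof}

\section{Existence}\label{sec:exist}

This section is devoted to the following result.

\begin{thm}\label{thm:exist}
Let $(M,\omega)$ be a closed symplectic manifold such that $[\omega]$ is rational. Then there is a smooth operator $r$ such that $(\omega,r)$ is a completely integrable symplectic-Nijenhuis structure. Its eigenvalues are real, and they are simple with independent differentials on an open set of full measure.
\end{thm}

\begin{rmk}
The operator cannot be assembled from pieces supported in balls. Indeed, if $n\ge2$ and $r$ is supported in a ball, then $\omega_{r^2}$ is exact and the spectrum is real. By \eqref{eq:pf}, $\int_M\tr r^2\,\omega^n=0$, so $r$ is nilpotent. \hfill$\diamond$
\end{rmk}

\subsection{Cones and Donaldson hypersurfaces}

After rescaling $\omega$, there is a principal $\R/\Z$-bundle $P\to M$ with a connection form $\alpha$ such that $d\alpha=\omega$ (we omit pullbacks from the notation). Let $R$ generate the circle action. The \emph{cone} of $M$ is
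$$
C_M=P\times(0,\infty),\qquad \vartheta=h\,\alpha ,
$$
where $h$ is the second coordinate. The form $d\vartheta$ is symplectic, and $i_Rd\vartheta=-dh$. For a symplectic submanifold $D\subseteq M$, we denote the restricted objects by $P_D$, $\alpha_D$, $C_D$, $h_D$, $\vartheta_D$. On $\C$ we use $\rho=\pi|z|^2$ and $\theta=\frac1{2\pi}\arg z\in\R/\Z$; note that $\rho\,d\theta$ is smooth.

Donaldson's theorem \cite{Don} provides, for large $k$, a function $s:P\to\C$ with $s(p\cdot t)=e^{2\pi ikt}s(p)$ that is transverse to zero and has the following properties. Its zero set is $P_D$, where $D$ is a closed symplectic submanifold of codimension two. The orientation of the normal bundle of $D$ defined by $s$ is the symplectic one, and $D$ is Poincar\'e dual to $k[\omega]$.

We need a version of Biran's decomposition \cite{Bir} for cones.

\begin{prop}\label{prop:biran}
There are an open embedding $\Psi:C_D\times\C\to C_M$, equal to the inclusion on $C_D\times\{0\}$, and a smooth map $\hat\theta:C_M\setminus C_D\to\R/\Z$ such that:
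\begin{itemize}
\item[(1)] $\Psi^*\vartheta=\vartheta_D+\rho\,d\theta$, $\;\Psi^*h=h_D+k\rho$, $\;\Psi^*\hat\theta=\theta$, and $\Psi_*(R+k\partial_\theta)=R$;
\item[(2)] $\Psi(\{h_D\geq\varepsilon\})$ is closed in $C_M$ for every $\varepsilon>0$;
\item[(3)] if $D^\circ\subseteq D$ is open of full measure, then $\Psi(C_{D^\circ}\times\C^*)$ is the part of $C_M$ lying over an open subset of full measure in $M$.
\end{itemize}
\end{prop}

\begin{proof}
We build a model near $D$, extend it by a flow, and pass to cones.

\medskip
\noindent\textbf{The model.} Put $v=1-k\rho$ and
$$
P_E=P_D\times\{z\in\C\mid v>0\},\qquad \alpha_E=v\,\alpha_D+\rho\,d\theta .
$$
Then $\alpha_E$ is a connection form for the circle action generated by $R+k\partial_\theta$. The quotient $E$ is a disc bundle over $D$, with symplectic form
$$
d\alpha_E=v\,\omega|_D+dv\wedge(\alpha_D-d\theta/k).
$$
The derivative of $s$ gives an oriented isomorphism between the normal bundles of $D$ in $M$ and in $E$. As they have rank two, it becomes symplectic after multiplication by a positive function. By the symplectic neighbourhood theorem, it is then induced by a symplectomorphism between tubular neighbourhoods of $D$.

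Under this identification, $P_E$ and $P$ have the same curvature, and they agree over $D$ as bundles with connection. So the symplectomorphism lifts to an equivariant embedding $\Psi_0$ of a neighbourhood of $P_D$ in $P_E$ into $P$, with $\Psi_0^*\alpha=\alpha_E$.

By construction, $s\circ\Psi_0=a\,z+O(|z|^2)$ for a positive function $a$ on $P_D$. Hence, near $P_D$, the difference between $\frac1{2\pi}\arg s$ and $\theta$ lifts to an invariant real-valued function. Cutting it off, we obtain $\hat\theta:P\setminus P_D\to\R/\Z$ with $d\hat\theta(R)=k$ and $\Psi_0^*\hat\theta=\theta$ near $P_D$.

\medskip
\noindent\textbf{The extension.} The form $\beta=\alpha-d\hat\theta/k$ descends to $M\setminus D$, and $d\beta=\omega$. Let $V$ be the invariant vector field on $P\setminus P_D$ defined by $i_V\omega=\beta$ and $d\hat\theta(V)=0$. Then $\mathcal L_V\beta=\beta$. In the model the corresponding objects are
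$$
\beta_E=v\,(\alpha_D-d\theta/k),\qquad V_E=v\,\partial_v .
$$
So $V$ points towards $P_D$ near $P_D$, and its flow $\phi_t$ is defined for all $t\le0$. Fix $v_0$ close to $1$, and extend $\Psi_0$ to $P_E$ by
$$
\Psi_0(p,v,\theta)=\phi_{\log(v/v_0)}\big(\Psi_0(p,v_0,\theta)\big),\qquad 0<v\le v_0 .
$$
Each trajectory of $V$ crosses the hypersurface $v=v_0$ at most once, and does so transversally. Thus $\Psi_0$ is an equivariant open embedding. It relates $V_E$ to $V$, so $\Psi_0^*\hat\theta=\theta$ and $\Psi_0^*\beta=\beta_E$ wherever $z\neq0$. Hence $\Psi_0^*\alpha=\alpha_E$ everywhere. The induced symplectic embedding $E\to M$ has image of full measure, because
$$
\int_E(d\alpha_E)^n=\frac1k\int_0^1nv^{n-1}dv\int_D\omega^{n-1}=\frac1k\int_D\omega^{n-1}=\int_M\omega^n .
$$

\medskip
\noindent\textbf{The cones.} With $H=h_D+k\rho$, the map $(p,h_D,z)\mapsto\big((p,z/\sqrt H),H\big)$ identifies $C_D\times\C$ with $P_E\times(0,\infty)$. It identifies $\vartheta_D+\rho\,d\theta$ with $H\alpha_E$, and $h_D$ with $Hv$. Let $\Psi=\Psi_0\times\mathrm{id}$, and extend $\hat\theta$ independently of $h$. Properties (1) and (3) are now immediate. Property (2) holds because the sets $\{v\geq\delta\}\subset P_E$ are compact for $\delta>0$.
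\end{proof}

\subsection{Construction of the operator}

Let $\mathcal F$ be the space of smooth functions $F:\R\to\R$ that vanish on $(-\infty,\varepsilon]$ for some $\varepsilon>0$. We first construct primitives, on the cone, for the hierarchy of closed forms.

\begin{prop}\label{prop:forms}
Let $M$ be closed of dimension $2n$, with $(P,\alpha)$ as above. There are smooth 1-forms $\vartheta_F$ on $C_M$, for $F\in\mathcal F$, such that:
\begin{itemize}
\item[(1)] $\vartheta_F$ is invariant under the circle action, and $\vartheta_F(R)=F(h)$;
\item[(2)] if $F$ vanishes on $(-\infty,\varepsilon]$, then $\vartheta_F$ vanishes on $\{h<\varepsilon\}$;
\item[(3)] over an open set $M^\circ\subseteq M$ of full measure, $C_M$ is covered by charts $(t_0,\dots,t_n,\varphi_0,\dots,\varphi_n)$ with $0<t_0<\dots<t_n=h$, in which
$$
\vartheta=\sum_{j=0}^nt_j\,d\varphi_j\qquad\text{and}\qquad\vartheta_F=\sum_{j=0}^nF(t_j)\,d\varphi_j\quad\text{for all }F .
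$$
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$, allowing $M$ to be disconnected. For $n=0$, take $\vartheta_F=F(h)\alpha$.

For $n\geq1$, choose $D$, $\Psi$ and $\hat\theta$ as in Proposition~\ref{prop:biran}, and let $\vartheta_F^D$ be the forms on $C_D$ given by induction. On $C_D\times\C$, identified with its image under $\Psi$, set
\begin{equation}\label{eq:step}
\vartheta_F=\vartheta^D_F+\frac1k\big(F(h_D+k\rho)-F(h_D)\big)\,d\theta .
\end{equation}
This form is smooth, since the coefficient of $d\theta$ is $\rho$ times a smooth function of $(h_D,\rho)$.

Suppose that $F$ vanishes on $(-\infty,\varepsilon]$. Where $h_D<\varepsilon$ and $z\ne0$, property (2) for $D$ reduces \eqref{eq:step} to
\begin{equation}\label{eq:outside}
\vartheta_F=\frac1kF(h)\,d\hat\theta .
\end{equation}
The right-hand side is smooth on
$$
U=C_M\setminus\big(C_D\cup\Psi(\{h_D\geq\varepsilon\})\big).
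$$
This set is open by Proposition~\ref{prop:biran}(2), and it contains the complement of the image of $\Psi$. So \eqref{eq:step} and \eqref{eq:outside} define a smooth form on all of $C_M$.

Properties (1) and (2) hold on the image of $\Psi$, by \eqref{eq:step} and Proposition~\ref{prop:biran}(1). As this image is dense, they hold everywhere.

For (3), let $(t_0,\dots,t_{n-1},\psi_0,\dots,\psi_{n-1})$ be one of the charts of $C_D$ over $D^\circ$, so that $t_{n-1}=h_D$. Where $z\neq0$, choose a local real lift of $\theta$ and put
$$
t_n=t_{n-1}+k\rho,\qquad \varphi_n=\theta/k,\qquad\varphi_{n-1}=\psi_{n-1}-\theta/k,\qquad\varphi_j=\psi_j\quad(j<n-1).
$$
Then $\vartheta=\vartheta_D+\rho\,d\theta$ and \eqref{eq:step} take the required form. By Proposition~\ref{prop:biran}(3), these charts cover the part of $C_M$ over an open set of full measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
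By Proposition~\ref{prop:forms}(1), $d\vartheta_F$ is invariant and $i_Rd\vartheta_F=-d(F(h))$. Its restriction to $P=\{h=1\}$ therefore descends to a smooth closed 2-form $\tau_F$ on $M$.

In the charts of Proposition~\ref{prop:forms}(3) we have $R=\partial/\partial\varphi_n$, since $i_Rd\vartheta=-dt_n$. So the $t_j$ and $\varphi_j$ with $j<n$ are local coordinates on $M^\circ$. They satisfy $0<t_0<\dots<t_{n-1}<1$, and
$$
\omega=\sum_{j<n}dt_j\wedge d\varphi_j,\qquad\tau_F=\sum_{j<n}F'(t_j)\,dt_j\wedge d\varphi_j .
$$

For $i\geq1$, let $g_i(t)=\exp\big(-1/(t-1/i)\big)$ for $t>1/i$ and $g_i(t)=0$ otherwise. Let $F_i\in\mathcal F$ be its primitive. Choose $\varepsilon_i>0$ so small that
$$
\varepsilon_i\big(\|\tau_{F_i}\|_{C^i(M)}+\|g_i\|_{C^i([0,1])}\big)\le2^{-i}.
$$
Then $\tau=\sum_i\varepsilon_i\tau_{F_i}$ is a smooth closed 2-form on $M$. The function $g=\sum_i\varepsilon_ig_i$ is smooth on $[0,1]$, with $g'>0$ on $(0,1]$.

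Define $r$ by $\omega(r\,\cdot,\cdot)=\tau$. It is smooth and symmetric for $\omega$, and $\omega_r$ is closed. On $M^\circ$ it acts as $g(t_j)$ on the span of $\partial/\partial t_j$ and $\partial/\partial\varphi_j$, so
$$
\omega_{r^2}=\sum_{j<n}g(t_j)^2\,dt_j\wedge d\varphi_j .
$$
This form is closed on the dense set $M^\circ$, hence on $M$. By Lemma~\ref{lem:closed}, $\N_r=0$.

On $M^\circ$ the eigenvalues $g(t_0)<\dots<g(t_{n-1})$ are simple and have independent differentials. They are real on all of $M$ by continuity, and Lemma~\ref{lem:eigen} gives complete integrability.
\end{proof}

Every symplectic form on a closed manifold is a $C^\infty$-limit of symplectic forms with rational class. Hence we have

\begin{cor}\label{cor:iff}
A closed manifold admits a completely integrable symplectic-Nijenhuis structure if and only if it admits a symplectic form.
\end{cor}

\section{Manin triples}\label{sec:manin}

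We close by returning to the setting of \cite{BDN2}. Let $E\to M$ be a Courant-Nijenhuis algebroid with a splitting $E=A\oplus A^*$ by Dirac-Nijenhuis structures; equivalently, let $(A,A^*)$ be a Lie-Nijenhuis bialgebroid. Its base carries a Poisson-Nijenhuis structure $(\pi,r)$, where $\pi^\sharp$ is the composition of one anchor with the dual of the other \cite[\S6.2]{BDN2}.

\begin{cor}
\begin{itemize}
\item[(a)] Each symplectic leaf $S$ of $\pi$ is preserved by $r$. If $S$ is compact, the traces of the powers of $r|_{TS}$ form a completely integrable system on $S$ if and only if $r|_{TS}$ has no constant eigenvalue.
\item[(b)] Every closed symplectic manifold with rational symplectic class is the base of such a Manin triple, with $\pi$ inverse to the symplectic form and $r$ completely integrable.
\end{itemize}
\end{cor}

\begin{proof}
The identity $r\circ\pi^\sharp=\pi^\sharp\circ r^*$ shows that $r$ preserves $TS$ and that $r\pi$ is tangent to $S$. So $\pi$ and $r\pi$ restrict to compatible Poisson structures on $S$, the first of which is nondegenerate. Thus $S$ is symplectic-Nijenhuis, and (a) follows from Theorem~\ref{thm:complete}.

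For (b), take $r$ as in Theorem~\ref{thm:exist}. It makes the standard Courant algebroid $TM\oplus T^*M$ into a Courant-Nijenhuis algebroid, in which $TM$ and the graph of any Poisson structure compatible with $r$ are transverse Dirac-Nijenhuis structures \cite[\S3]{BDN2}. The bivector field induced by this splitting is the given one, up to the order of the two summands.
\end{proof}

\end{document}
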